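\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\R{{\mathbb R}}
\def\Sch{{\mathcal S}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\om{\omega}
\def\cst{\frac{4\pi}{3}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The Cauchy problem for trapped dipolar gases]{On the Cauchy
problem for trapped dipolar quantum gases: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Carles, Markowich and Sparber
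on existence, uniqueness and blow-up for the dipolar Gross--Pitaevskii
equation. The solution is obtained by a contraction in $C([0,T];L^4)$.
Its regularity, the conservation of energy and the virial identity
then follow by comparing it with its own translates and dilates.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a Bose--Einstein condensate of polarized atoms, the usual contact
interaction competes with a dipolar force, which has long range and
attracts or repels depending on the direction. In dimensionless
variables, the mean field model for such a gas \cite{YiYou} is
\begin{equation}\label{eq:GPE}
  i\d_t\psi+\frac12\Delta\psi
  =V(x)\psi+\l_1|\psi|^2\psi+\l_2\bigl(K\ast|\psi|^2\bigr)\psi,
  \qquad \psi|_{t=0}=\varphi .
\end{equation}
Here $x\in\R^d$, $\l_1,\l_2\in\R$, and the trap is
$V(x)=\frac12\sum_{j=1}^d\om_j^2x_j^2$ with $\om_j\ge0$. For $d=3$,
\begin{equation}\label{eq:kernel}
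  K(x)=\frac{|x|^2-3x_3^2}{|x|^5}.
\end{equation}
For $d=1,2$, we let $K$ be any real and even kernel such that
$u\mapsto K\ast u$ is bounded on $L^2(\R^d)$. Initial data are taken
in the space $\Sigma$ defined by the norm
\[
  \|u\|_\Sigma^2=\|u\|_{L^2}^2+\|\nabla u\|_{L^2}^2+\|xu\|_{L^2}^2 .
\]

The main result of Carles, Markowich and Sparber \cite{CMS} is that
\eqref{eq:GPE} has a unique local solution in $\Sigma$, which
conserves mass and energy. For $d=3$ this solution is global if
$\l_1\ge\cst\l_2\ge0$, and it may blow up if $\l_1<\cst\l_2$. We
reprove these statements in full (Theorems~\ref{thm:local},
\ref{thm:stable} and~\ref{thm:blowup}), along with the other global
existence results of \cite{CMS}. We do not discuss dimension
reduction, which is the subject of the last section of that paper.

The construction in \cite{CMS} follows Kato \cite{Kato}. Six norms are
estimated by means of the inhomogeneous Strichartz inequalities and of
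a coupled system for $\nabla\psi$ and $x\psi$, and the contraction
takes place in a weaker metric. For the conservation laws and the
virial identity, \cite{CMS} refers to the approximation arguments of
\cite{Caz}. A later treatment, based on a Poisson formulation, is
given in \cite{BCW}. The most direct proofs of such identities known
to us are those of Ozawa \cite{Ozawa} and his coauthors
\cite{IMMO,MMO}, written for local nonlinearities. They avoid
approximate solutions, but they need the differentiated equation and a
chain rule for the potential energy in Sobolev spaces of negative
order.

Here we contract in a single norm, which involves neither derivatives
nor weights. The contraction inequality also gives a stability
estimate, \eqref{eq:stab} below. Applied to $\psi$ and a translate of
$\psi$ in phase space, this estimate yields all the required
regularity. Applied to $\psi$ and a translate in time, it yields the
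conservation of energy. Thus we need no inhomogeneous Strichartz
estimate, no Leibniz or chain rule for the interaction, and no
approximate solutions. The only outside tools are Mehler's formula,
Riesz--Thorin interpolation, and the inequalities of Young,
Hardy--Littlewood--Sobolev and Gagliardo--Nirenberg.

Several ingredients are known. Fixed point arguments that use only the
dispersive estimate go back to Ginibre and Velo \cite{GV79}. The
invariance under phase space translations appears in \cite{GPV,BB}.
Its generators are the vector fields used in \cite{Carles}, and
measuring regularity by translations is classical (see e.g.\
\cite{CW}). Pairing a function with its dilate is Weidmann's way of
proving the linear virial theorem \cite{Weidmann}. Once the
conservation laws and the virial identity are available, we conclude
along the lines of \cite{CMS,Tsutsumi,Glassey}. What we contribute is
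the reduction of the local theory to \eqref{eq:stab}, and in
particular the proof of energy conservation. That proof is Noether's
argument carried out with finite increments, and we have not seen it
elsewhere.

Section~\ref{sec:kernel} identifies the operator associated with
\eqref{eq:kernel}. Section~\ref{sec:local} contains the core of the
argument. Global existence is deduced in Section~\ref{sec:global}, and
blow-up in Section~\ref{sec:unstable}.

\section{The dipole kernel}
\label{sec:kernel}

On $\R^3$, set $K^{(j)}=(|x|^2-3x_j^2)/|x|^5$, so that $K=K^{(3)}$.
These three functions add up to zero and are exchanged by permutations
of the coordinates. Each of them therefore has mean zero on spheres
centered at the origin, and defines a principal value distribution,
homogeneous of degree $-3$. We compute its Fourier transform from an
identity used in \cite{OGE,BCW}.

\begin{lemma}\label{lem:kernel}
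With the convention $\widehat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$,
the kernel \eqref{eq:kernel} satisfies
\[
  \widehat K(\xi)=4\pi\frac{\xi_3^2}{|\xi|^2}-\cst .
\]
In particular, $u\mapsto K\ast u$ is bounded on $L^2(\R^3)$, is
bounded below by $-\cst$, and commutes with dilations.
\end{lemma}

\begin{proof}
The distribution $K^{(j)}+\d_j^2|x|^{-1}$ vanishes away from the
origin and is homogeneous of degree $-3$. Hence it equals $c\delta_0$,
and $c$ is independent of $j$ by symmetry. Summing over $j$ gives
$3c\delta_0=\Delta|x|^{-1}=-4\pi\delta_0$. Thus
$K=-\d_3^2|x|^{-1}-\cst\delta_0$, and the Fourier transform of
$|x|^{-1}$ is $4\pi|\xi|^{-2}$.
\end{proof}

\section{Local in time solutions}
\label{sec:local}

Let $1\le d\le3$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$,
$L^p_TL^r$ for $L^p([0,T];L^r(\R^d))$, and $\pair{u}{v}=\int u\bar v$,
also for the duality between $\Sigma$ and $\Sigma^*$. The
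Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
  \|u\|_4^4\le C_d\|u\|_2^{4-d}\|\nabla u\|_2^d
\end{equation}
shows that $\Sigma\subset L^4$ and $L^{4/3}\subset\Sigma^*$. Set
\[
  H=-\tfrac12\Delta+V,\quad Q\rho=\l_1\rho+\l_2K\ast\rho,\quad
  N(u)=Q(|u|^2)\,u,\quad G(u)=\tfrac12\pair{N(u)}{u}.
\]
The equation is then $i\d_t\psi=H\psi+N(\psi)$, and the mass and the
energy are
\[
  M(u)=\|u\|_2^2,\qquad E(u)=\pair{Hu}{u}+G(u).
\]
The operator $Q$ is bounded on $L^2$, real and symmetric, and it
commutes with translations. Since
$N(u)-N(v)=Q(|u|^2)(u-v)+Q(|u|^2-|v|^2)v$, H\"older's inequality gives
\begin{equation}\label{eq:lip}
  \|N(u)-N(v)\|_{4/3}\le
  3\|Q\|\max\bigl(\|u\|_4,\|v\|_4\bigr)^2\,\|u-v\|_4 .
\end{equation}

Let $U(t)=e^{-itH}$, which preserves the Schwartz space $\Sch$ and
acts on $\Sch'$. If $\psi\in C([0,T];\Sigma)$ solves \eqref{eq:GPE} in
the sense of distributions, the equation shows that
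$\psi\in C^1([0,T];\Sigma^*)$. Testing against $U(s-t)f$ with
$f\in\Sch$, one sees that \eqref{eq:GPE} is equivalent to
\begin{equation}\label{eq:duhamel}
  \psi=U(\cdot)\varphi+S(\psi),\qquad
  S(\psi)(t)=-i\int_0^tU(t-s)N(\psi(s))\,ds .
\end{equation}

\subsection{Preliminaries}

We first recall how the linear flow disperses. Let
$\delta=(1+\max_j\om_j)^{-1}$ and $0<|t|\le\delta$. By Mehler's
formula (see e.g.\ \cite{Folland}), the kernel of $U(t)$ has modulus
$\prod_j|2\pi\sin(\om_jt)/\om_j|^{-1/2}\le|t|^{-d/2}$, where
$\sin(\om_jt)/\om_j$ means $t$ if $\om_j=0$. Interpolating with the
$L^2$ bound, we get
\begin{equation}\label{eq:disp}
  \|U(t)f\|_4\le|t|^{-d/4}\|f\|_{4/3},\qquad 0<|t|\le\delta .
\end{equation}
Put $q=8/d>2$. For an interval $J\subset[0,\delta]$, expanding the
square and using \eqref{eq:disp} gives
\begin{equation}\label{eq:dual}
\begin{aligned}
  \Bigl\|\int_JU(-s)f(s)\,ds\Bigr\|_2^2
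  &\le\iint_{J\times J}
  \frac{\|f(s)\|_{4/3}\|f(t)\|_{4/3}}{|t-s|^{d/4}}\,ds\,dt\\
  &\le C\|f\|_{L^{q'}(J;L^{4/3})}^2 .
\end{aligned}
\end{equation}
The last step is the Hardy--Littlewood--Sobolev inequality on the
line, which applies because $2/q'+d/4=2$. By duality, as in
\cite{GV85},
\begin{equation}\label{eq:hom}
  \|U(\cdot)\varphi\|_{L^q_\delta L^4}\le C\|\varphi\|_2 .
\end{equation}

Next, for $z=(y,\eta)\in\R^{2d}$, we introduce the phase space
translation $\tau_z=e^{iL_z}$:
\[
  L_z=\eta\cdot x+iy\cdot\nabla,\qquad
  \tau_zu(x)=e^{i\eta\cdot(x-y/2)}u(x-y).
\]
It is an isometry of every $L^p$, and
\begin{equation}\label{eq:tau}
  N(\tau_zu)=\tau_zN(u),\qquad
  \|\tau_zu-u\|_2\le\|L_zu\|_2\le|z|\,\|u\|_\Sigma .
\end{equation}
Let $z(t)$ solve $\dot y_j=\eta_j$, $\dot\eta_j=-\om_j^2y_j$ with
$z(0)=z$. The map $z\mapsto z(t)$ is linear and invertible. From
$[H,x]=-\nabla$ and $[H,\nabla]=-\nabla V$ we find
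$\frac{d}{dt}L_{z(t)}=-i[H,L_{z(t)}]$, and therefore
\begin{equation}\label{eq:weyl}
  U(t)L_z=L_{z(t)}U(t),\qquad U(t)\tau_z=\tau_{z(t)}U(t).
\end{equation}
The operators $x_j$ and $i\d_j$ are of the form $L_z$, and
$L_zU(t)=U(t)L_{z(-t)}$. Hence $U$ is a strongly continuous group on
$\Sigma$. It also preserves the norm
$\|u\|_H=(\|u\|_2^2+\pair{Hu}{u})^{1/2}$, which satisfies
$\|u\|_4\le c_0\|u\|_H\le C\|u\|_\Sigma$.

Finally, we record how the symplectic product of two functions
evolves. The starting point is the usual formula for the derivative of
a scalar product, whose integrated form also underlies \cite{MMO}.

\begin{lemma}\label{lem:pair}
Let $u,v\in C([0,T];\Sigma)\cap C^1([0,T];\Sigma^*)$ satisfy
$i\d_tu=Hu+N(u)+f$ and $i\d_tv=Hv+N(v)$. Then
\[
  \frac{d}{dt}\IM\pair{v}{u}=G(u)-G(v)+\RE\pair{f}{v}-r,
\]
where $|r|\le\frac12\|Q\|\,\bigl\||u|^2-|v|^2\bigr\|_2\,\|u-v\|_4^2$.
\end{lemma}

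\begin{proof}
The terms containing $H$ cancel, so the derivative equals
\[
  \RE\pair{f}{v}+\int Q\bigl(|u|^2-|v|^2\bigr)\RE(u\bar v)\,dx .
\]
Insert $\RE(u\bar v)=\frac12(|u|^2+|v|^2)-\frac12|u-v|^2$. As $Q$ is
symmetric, the first part contributes $G(u)-G(v)$. The second part is
$-r$, and we bound it by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The local solution in the energy space}

The next statement is \cite[Proposition~3.4]{CMS}, with uniqueness in
a larger class.

\begin{theorem}\label{thm:local}
Let $1\le d\le3$, $\l_1,\l_2\in\R$ and $\varphi\in\Sigma$. There is a
time $T>0$ such that \eqref{eq:GPE} has a unique solution
$\psi\in C([0,T];\Sigma)$. This time depends on $\varphi$ only through
an upper bound for $\|\varphi\|_H$, hence only through an upper bound
for $\|\varphi\|_\Sigma$. Moreover,
\[
  \psi,\ \nabla\psi,\ x\psi\in C([0,T];L^2)\cap L^{8/d}([0,T];L^4),
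\]
and $M(\psi(t))$ and $E(\psi(t))$ are constant on $[0,T]$.
\end{theorem}

\begin{proof}
\emph{Step 1 (contraction):}
Let $R\ge2c_0\|\varphi\|_H$, so that $\|U(t)\varphi\|_4\le R/2$ for
all $t$. Since $d/4<1$, we can fix $0<T\le\delta$ with
\[
  3\|Q\|R^2\int_0^Ts^{-d/4}\,ds\le\frac12 .
\]
Let $B$ be the closed ball of radius $R$ in $C([0,T];L^4)$. By
\eqref{eq:lip}, \eqref{eq:disp} and dominated convergence, $S$ maps
$B$ into $C([0,T];L^4)$. By the same estimates and Young's inequality
in time,
\begin{equation}\label{eq:key}
  \|S(u)-S(v)\|_{L^p_TL^4}\le\tfrac12\|u-v\|_{L^p_TL^4},
  \qquad u,v\in B,\quad 1\le p\le\infty .
\end{equation}
Take $p=\infty$. Since $S(0)=0$, the map
$u\mapsto U(\cdot)\varphi+S(u)$ sends $B$ to itself and is a
contraction. So \eqref{eq:duhamel} has a solution $\psi\in B$.

Now take $p=q$ and use \eqref{eq:hom}. Any two solutions $u,v\in B$ of
\eqref{eq:duhamel} with initial data in $L^2$ satisfy
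\begin{equation}\label{eq:stab}
  \|u-v\|_{L^q_TL^4}\le C\|u(0)-v(0)\|_2 ,
\end{equation}
and the same holds on shorter intervals. Two solutions in
$C([0,T];\Sigma)$ are bounded in $L^4$. Enlarging $R$ and applying
\eqref{eq:stab} on consecutive short intervals, we see that they
coincide if their initial data do.

\smallbreak
\noindent\emph{Step 2 (translation in phase space):}
By \eqref{eq:tau} and \eqref{eq:weyl}, the function
$\tau_{z(t)}\psi(t)$ belongs to $B$ and solves \eqref{eq:duhamel} with
datum $\tau_z\varphi$. Hence \eqref{eq:stab}, \eqref{eq:lip} and
\eqref{eq:tau} give
\[
  \|\tau_{z(\cdot)}\psi-\psi\|_{L^q_TL^4}
  +\|\tau_{z(\cdot)}N(\psi)-N(\psi)\|_{L^q_TL^{4/3}}
  \le C_R|z|\,\|\varphi\|_\Sigma .
\]
Replace $z$ by $hz$, divide by $h$, and let $h\to0$. The difference
quotients converge as distributions and stay bounded in reflexive
spaces. Thus, for every $z$,
\[
  L_{z(\cdot)}\psi\in L^q_TL^4,\qquad
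  L_{z(\cdot)}N(\psi)\in L^q_TL^{4/3}.
\]
As $z$ runs through a basis of $\R^{2d}$, so does $z(t)$. Hence $x_j$
and $\d_j$ are linear combinations of the corresponding $L_{z(t)}$,
with coefficients continuous in $t$, and so
$x\psi,\nabla\psi\in L^q_TL^4$. Moreover, by \eqref{eq:duhamel} and
\eqref{eq:weyl}, we have in $\Sch'$
\begin{align*}
  U(-t)\psi(t)&=\varphi-i\int_0^tU(-s)N(\psi(s))\,ds,\\
  L_zU(-t)\psi(t)&=L_z\varphi-i\int_0^tU(-s)L_{z(s)}N(\psi(s))\,ds .
\end{align*}
Since $q'<q$, \eqref{eq:dual} shows that both right hand sides are in
$C([0,T];L^2)$. So $U(-t)\psi(t)$ is continuous with values in
$\Sigma$, and therefore so is $\psi(t)$.

\smallbreak
\noindent\emph{Step 3 (translation in time):}
We now know that $\psi\in C([0,T];\Sigma)\cap C^1([0,T];\Sigma^*)$,
and the equation gives
\begin{equation}\label{eq:diag}
  \pair{\psi}{\d_t\psi}=i\pair{\psi}{H\psi+N(\psi)}
  =i\bigl(E(\psi)+G(\psi)\bigr).
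\end{equation}
The real part vanishes, which is the conservation of mass. Fix $t<T$,
let $0<h<T-t$, and apply Lemma~\ref{lem:pair} with $u=\psi(\cdot+h)$,
$v=\psi$ and $f=0$:
\begin{equation}\label{eq:noether}
  \Bigl[\IM\pair{\psi(s)}{\psi(s+h)}\Bigr]_{s=0}^{s=t}
  =\int_t^{t+h}G(\psi)\,ds-\int_0^hG(\psi)\,ds-\int_0^tr\,ds .
\end{equation}
Here $|r|\le\|Q\|R^2\|u-v\|_4^2$. Since $q>2$, \eqref{eq:stab} yields
\[
  \int_0^t|r|\,ds\le C_R\|\psi(h)-\varphi\|_2^2
  \le C_R\|\psi(h)-\varphi\|_{\Sigma}\,
  \|\psi(h)-\varphi\|_{\Sigma^*}=o(h),
\]
because the first of the last two norms is $o(1)$ and the second is
$O(h)$. By \eqref{eq:diag}, $h^{-1}\IM\pair{\psi(s)}{\psi(s+h)}$ tends
to $E(\psi(s))+G(\psi(s))$. Dividing \eqref{eq:noether} by $h$ and
letting $h\to0$, we obtain
\[
  \bigl[E(\psi)+G(\psi)\bigr]_0^t=\bigl[G(\psi)\bigr]_0^t .
\]
Thus $E(\psi(t))=E(\varphi)$ for $t<T$, and for $t=T$ by continuity.
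\end{proof}

Note that Steps 1 and 2 do not use that $K$ is real or even.

\section{Global in time solutions}
\label{sec:global}

From now on, $M$ and $E$ stand for $M(\varphi)$ and $E(\varphi)$.

\begin{corollary}\label{cor:max}
For $\varphi\in\Sigma$, \eqref{eq:GPE} has a unique maximal solution
$\psi\in C([0,T_*);\Sigma)$. It conserves mass and energy, and
$\psi,\nabla\psi,x\psi\in L^{8/d}_{\rm loc}([0,T_*);L^4)$. If
$T_*<\infty$, then $G(\psi(t))\to-\infty$ and
$\|\nabla\psi(t)\|_2\to\infty$ as $t\to T_*$.
\end{corollary}

\begin{proof}
Iterate Theorem~\ref{thm:local}. If $T_*<\infty$, then
$\|\psi(t)\|_H^2=M+E-G(\psi(t))$ tends to infinity, for otherwise we
could restart close to $T_*$ and go beyond it. To conclude, note that
$|G(\psi)|\le CM^{2-d/2}\|\nabla\psi\|_2^d$ by \eqref{eq:GN}.
\end{proof}

Since $V\ge0$, we also have, on $[0,T_*)$,
\begin{equation}\label{eq:apriori}
  \|\nabla\psi\|_2^2\le2E-2G(\psi)
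  \le2E+CM^{2-d/2}\|\nabla\psi\|_2^d .
\end{equation}

\subsection{The case $d=1$}

\begin{proposition}[{\cite[Corollary~4.2, Theorem~4.3]{CMS}}]
Let $d=1$. If $\varphi\in\Sigma$, then $T_*=\infty$. If
$\varphi\in L^2$, then \eqref{eq:GPE} has a unique solution in
$C(\R_+;L^2)\cap L^8_{\rm loc}(\R_+;L^4)$, and its mass is conserved.
\end{proposition}

\begin{proof}
For $d=1$, \eqref{eq:apriori} bounds $\|\nabla\psi\|_2$, which proves
the first claim. For the second, we argue as in \cite{Tsutsumi} and
take for $B$ the ball of radius $R$ in $L^8_TL^4$. By \eqref{eq:lip},
$N$ is $CR^2$-Lipschitz from $B$ to $L^{8/3}_TL^{4/3}$. By Young's
inequality, convolution with $t^{-1/4}$ maps $L^{8/3}(0,T)$ to
$L^8(0,T)$ with norm at most $CT^{1/2}$. So \eqref{eq:key} holds with
$p=8$ once $R^2T^{1/2}$ is small.

In view of \eqref{eq:hom}, Step~1 now gives existence, uniqueness and
\eqref{eq:stab}, with $T$ depending only on a bound for
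$\|\varphi\|_2$. By \eqref{eq:dual}, the solution lies in
$C([0,T];L^2)$ and depends continuously on $\varphi$ in this space.
Conservation of mass thus extends from $\Sigma$ to $L^2$ by density,
and we can iterate.
\end{proof}

\subsection{The case $d=3$ (stable regime)}

\begin{theorem}[{\cite[Theorem~4.4]{CMS}}]\label{thm:stable}
Let $d=3$, $\varphi\in\Sigma$ and $\l_1\ge\cst\l_2\ge0$. Then
$T_*=\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:kernel}, $Q\ge\l_1-\cst\l_2\ge0$. Hence $G\ge0$, and
Corollary~\ref{cor:max} applies.
\end{proof}

\section{The unstable regime}
\label{sec:unstable}

Throughout this section $d=3$.

\subsection{Blow-up in finite time}

\begin{lemma}[{\cite[Lemma~5.1]{CMS}}]\label{lem:negative}
If $\l_1<\cst\l_2$, then $E(\varphi)<0$ for some $\varphi\in\Sigma$.
\end{lemma}

\begin{proof}
Take $0\ne w\in\Sch$, and set $\rho=|w|^2$ and
$w_\eps(x)=w(x_1,x_2,\eps x_3)$. By Plancherel's formula,
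Lemma~\ref{lem:kernel} and dominated convergence,
\[
  2\eps\,G(w_\eps)=\int\bigl(\l_1+\l_2\widehat K(\xi_1,\xi_2,\eps\xi_3)\bigr)
  |\widehat\rho(\xi)|^2\frac{d\xi}{(2\pi)^3}
  \longrightarrow\Bigl(\l_1-\cst\l_2\Bigr)\|\rho\|_2^2
\]
as $\eps\to0$. Fix $\eps$ with $G(w_\eps)<0$. Then
$E(Aw_\eps)=A^2\pair{Hw_\eps}{w_\eps}+A^4G(w_\eps)$ is negative for
large $A$.
\end{proof}

The virial identity is proved like the conservation of energy, with
dilations in place of time translations.

\begin{lemma}\label{lem:virial}
The function $Y(t)=\|x\psi(t)\|_2^2$ is of class $C^2$ on $[0,T_*)$,
and
\[
  \ddot Y=6E-\|\nabla\psi\|_2^2-10\int V|\psi|^2\,dx .
\]
\end{lemma}

\begin{proof}
Let $P=\IM\pair{\nabla\psi}{x\psi}$. Multiplication by
$\theta=|x|^2/(1+\eps|x|^2)$ is bounded on $\Sigma$, so
\[
  \frac{d}{dt}\int\theta|\psi|^2\,dx=2\RE\pair{\d_t\psi}{\theta\psi}
  =\IM\pair{\nabla\psi}{\psi\nabla\theta}.
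\]
Integrate in time and let $\eps\to0$. As $|\nabla\theta|\le2|x|$,
dominated convergence gives $\dot Y=2P$.

Fix $t<T_*$, and for $|a|\le1$ let $u_a=e^{3a/2}\psi(\cdot,e^ax)$.
Dilations are strongly continuous on $\Sigma$, so $u_a\to\psi$ in
$C([0,t];\Sigma)$ as $a\to0$. Since they commute with $Q$, we have
$G(u_a)=e^{3a}G(\psi)$, and $i\d_tu_a=Hu_a+N(u_a)+f$ with
\[
  f=-\tfrac12(e^{-2a}-1)\Delta u_a+(e^{2a}-1)Vu_a+(e^{-3a}-1)N(u_a).
\]
We apply Lemma~\ref{lem:pair} to $u=u_a$ and $v=\psi$, integrate over
$[0,t]$, divide by $a$, and let $a\to0$.

On the left hand side, $\d_a\pair{\psi}{u_a}
=\pair{x\psi}{\nabla u_a}+\frac32\pair{\psi}{u_a}$, so
$a^{-1}\IM\pair{\psi}{u_a}\to-P$. For the remainder, let
$\rho=|\psi|^2$. Then
$\d_a|u_a|^2=e^{3a}(3\rho+x\cdot\nabla\rho)(e^ax)$, and so
\[
  \bigl\||u_a|^2-\rho\bigr\|_2
  \le C|a|\bigl(\|\psi\|_4^2+\|x\psi\|_4\|\nabla\psi\|_4\bigr).
\]
The bracket is integrable on $[0,t]$ by Corollary~\ref{cor:max}, and
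$\|u_a-\psi\|_4\to0$ uniformly there. Hence $\int_0^t|r|\,ds=o(|a|)$.
The remaining terms converge uniformly, and we obtain
\[
  -\bigl[P\bigr]_0^t=\int_0^t\Bigl(3G(\psi)-\|\nabla\psi\|_2^2
  +2\int V|\psi|^2\,dx-6G(\psi)\Bigr)ds .
\]
Thus $\ddot Y=2\|\nabla\psi\|_2^2-4\int V|\psi|^2+6G(\psi)$. It
remains to substitute
$G(\psi)=E-\frac12\|\nabla\psi\|_2^2-\int V|\psi|^2$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.2]{CMS}}]\label{thm:blowup}
Let $0\ne\varphi\in\Sigma$ and $\underline\om=\min_j\om_j$. If
$3E\le\underline\om^2\|x\varphi\|_2^2$, then $T_*<\infty$. If in
addition $\underline\om>0$, then
$T_*\le\pi/(\sqrt5\,\underline\om)<\pi/(2\underline\om)$.
\end{theorem}

By Lemma~\ref{lem:negative}, such data exist whenever
$\l_1<\cst\l_2$.

\begin{proof}
Suppose first that $\nu=\sqrt5\,\underline\om$ is positive and that
$T_*>\pi/\nu$. Lemma~\ref{lem:virial} gives $\ddot Y+\nu^2Y\le6E$.
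Multiplying by $\sin(\nu t)$ and integrating over $[0,\pi/\nu]$, we
find
\[
  Y(\pi/\nu)+Y(0)\le\frac{12E}{5\underline\om^2}\le\frac45\,Y(0),
\]
which is impossible because $Y>0$.

If $\underline\om=0$, then $E\le0$. As $\nabla\psi\ne0$,
\eqref{eq:apriori} forces $\|\nabla\psi\|_2\ge c>0$. Hence
$\ddot Y\le-c^2$, and $Y$ cannot remain positive for all time.
\end{proof}

\subsection{Global solutions for small data}

\begin{proposition}[{\cite[Proposition~5.4]{CMS}}]
There is an absolute constant $C_0>0$ with the following property. Let
$\l_2\ge0$, $\mu=\cst\l_2-\l_1>0$ and $0\ne\varphi\in\Sigma$. If $E$
and $\|\nabla\varphi\|_2^2$ are both smaller than $C_0/(M\mu^2)$, then
$T_*=\infty$.
\end{proposition}

\begin{proof}
Let $g(t)=\|\nabla\psi(t)\|_2^2$. Since $Q\ge-\mu$,
\eqref{eq:apriori} and \eqref{eq:GN} give
$g\le2E+C_3\mu M^{1/2}g^{3/2}$. Set $b=(4C_3^2M\mu^2)^{-1}$ and
$C_0=(16C_3^2)^{-1}$, so that $E<b/4$ and $g(0)<b$. If $g(t)=b$ for
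some $t$, then $b\le2E+b/2<b$, a contradiction. By continuity $g<b$ on
$[0,T_*)$, and Corollary~\ref{cor:max} applies.
\end{proof}

\end{document}
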